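\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hatN}{\hat N}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Stat}{\mathrm{Stat}}
\newcommand{\cLoc}{\overline{\mathrm{Loc}}}
\newcommand{\cStat}{\overline{\mathrm{Stat}}}
\allowdisplaybreaks

\title{Sharp rates for first-order coarse correlated equilibria\\ on arbitrary convex action sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
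Ahunbay showed that projected gradient ascent in self-play approximates local and stationary coarse correlated equilibria with respect to all smooth test functions, provided that each action set has bounded curvature or is an acute polyhedron. We remove this hypothesis and determine the worst-case rates. On arbitrary closed convex sets, the time-average play after $T$ rounds is a local equilibrium up to $O(T^{-1/2})$ and a stationary equilibrium up to $O(T^{-1/3})$, with constants independent of the sets. No non-increasing sequence of step sizes improves either exponent.

We then identify sets on which the stationary rate is also $T^{-1/2}$. For smooth boundaries, planar sets and acute polyhedra, and hence for normal-form games, it holds with no dependence on curvature, dimension or conditioning. This replaces a constant that was exponential in the dimension. For general polyhedra, a case left open, it holds with a constant depending only on the number of faces, and exponential growth in the number of facets is unavoidable.
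\end{abstract}

\section{Introduction}

This paper asks how well projected gradient ascent approximates first-order equilibria of a smooth game when nothing is assumed of the action sets beyond convexity. The equilibria are those of Ahunbay \cite{Ahu}. Each smooth function $h$ on the action profiles defines two constraints on a distribution of play. In a \emph{local} coarse correlated equilibrium (CCE), the players do not gain in aggregate from moving infinitesimally along $\nabla h$. In a \emph{stationary} CCE, the expected rate of change of $h$ under the projected gradient dynamics is zero. The main theorem of \cite{Ahu} shows that in self-play both constraints hold up to $O(T^{-1/2})$ for every such $h$, including those whose gradient points out of the action set. It leaves three matters open.

\vspace{6pt}\noindent\textbf{The action sets.}
The theorem is proved for sets with a smooth boundary of bounded curvature, and for \emph{acute} polyhedra, whose facet normals have pairwise non-positive inner products.\footnote{Theorem 1.1 of \cite{Ahu} says ``polyhedron''. Its proof in Section 4.2 assumes acuteness, and that section names general polyhedra as an open case. Proposition \ref{prop:polytope} below shows that the first bound of that theorem does need acuteness.} This excludes most polytopes, and sets such as the density matrices.

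\vspace{6pt}\noindent\textbf{The constants.}
For the time-average play, the bounds depend on the curvature, or on a condition number and a count of the faces. In a normal-form game this count is exponential in the number of actions. It is suggested in \cite{Ahu} that a tighter analysis may exist.

\vspace{6pt}\noindent\textbf{Local versus stationary equilibrium.}
The local guarantee is deduced from the stationary one, so the two have the same rate. Whether they are equally hard for gradient ascent is not determined.

\subsection{Results \& contributions}\label{sec:results}

Each player $i$ has a closed convex action set $X_i\subseteq\R^{D_i}$ and a utility $u_i$, which need not be concave. A set $\hatN$ of players run projected gradient ascent with common non-increasing step sizes $\eta_t>0$, and the others act arbitrarily. \emph{Self-play} is the case in which there are no others. Write $X=\times_{i\in\hatN}X_i$, and let $g^t$ be the value of $(\nabla_iu_i)_{i\in\hatN}$ in period $t$, so that
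$$x^{t+1}=\Pi_X[x^t+\eta_tg^t].$$
We assume that $(\nabla_iu_i)_{i\in\hatN}$ has norm at most $G$ and is $L$-Lipschitz in $x\in X$. The \emph{approximate projected gradient dynamics} of \cite{Ahu} is the curve $x(t+s)=\Pi_X[x^t+s\eta_tg^t]$, $0\le s<1$, along which the other players keep their period-$t$ actions. We write $g(\tau)$ for the utility gradients along it.

A \emph{test function} $h$ is continuously differentiable near $X$, and satisfies on $X$
$$\sup h-\inf h\le M,\qquad\|\nabla h\|\le G_h,\qquad\|\nabla h(x)-\nabla h(x')\|\le\omega_h(\|x-x'\|),$$
where $\omega_h$ is non-decreasing. Let $\TC(x)$ be the tangent cone to $X$ at $x$.

\begin{definition}
The \textbf{local} and \textbf{stationary gaps} of the time-average play against $h$ are
$$\Loc_T=\frac1T\sum_{t=0}^{T-1}\ip{\Pi_{\TC(x^t)}\nabla h(x^t)}{g^t},\qquad
\Stat_T=\frac1T\Big|\sum_{t=0}^{T-1}\ip{\nabla h(x^t)}{\Pi_{\TC(x^t)}g^t}\Big|.$$
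The gaps $\cLoc_T,\cStat_T$ of the curve are defined in the same way, with $x(\tau),g(\tau)$ in place of $x^t,g^t$ and an integral over $[0,T]$ in place of the sum.
\end{definition}

These are the four quantities bounded in \cite[Theorem 1.1]{Ahu}. Our bounds use
$$V=G+\max\Big\{\sum_{t=1}^{T-1}\|g^t-g^{t-1}\|,\ LG\sum_{t=0}^{T-1}\eta_t\Big\},\qquad W=\sum_{t=0}^{T-1}\omega_h(G\eta_t).$$
In self-play $\|g^t-g^{t-1}\|\le LG\eta_{t-1}$, so $V=G+LG\sum_t\eta_t$. Let $K_i$ be the number of non-empty faces of $X_i$ if it is a polyhedron, and $K_i=\infty$ otherwise. For $B\subseteq\hatN$, put
$$\Lambda_B=\min\Big\{\sqrt{2GVT},\ 4V\sum_{i\in B}K_i^{3/2}\Big\},\qquad\text{so that }\Lambda_\emptyset=0.$$
Finally, call an action set \emph{tame} if it has a smooth boundary, or has dimension at most two, or is an acute polyhedron (Definition \ref{def:tame}).

\begin{theorem}\label{thm:main}
Let the action sets be arbitrary closed convex sets, and let $B$ be the set of players in $\hatN$ whose action sets are not tame. Then for every test function $h$,
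\begin{align}
T\cdot\Loc_T&\le M/\eta_{T-1}+GW+G_hV,\label{eq:main-loc}\\
T\cdot\Stat_T&\le M/\eta_{T-1}+2GW+G_h(3V+\Lambda_B),\label{eq:main-stat}\\
T\cdot\max\{\cLoc_T,\cStat_T\}&\le M/\eta_{T-1}+G_h(V+\Lambda_{\hatN}).\label{eq:main-curve}
\end{align}
\end{theorem}

Consider self-play, with $\nabla h$ Lipschitz. Steps $\eta_t=T^{-1/2}$ or $(t+1)^{-1/2}$ give $\Loc_T=O(T^{-1/2})$ on all convex sets, and $\Stat_T=O(T^{-1/2})$ on tame sets. No parameter of the action sets enters either bound. The same steps make all four gaps $O(T^{-1/2})$ on any fixed polyhedra. Steps $\eta_t=T^{-2/3}$ or $(t+1)^{-2/3}$ make all four gaps $O(T^{-1/3})$ on all convex sets.

The slower rate is the correct one. An \emph{instance} consists of a game in self-play, an initial point and a test function. We call it \emph{normalised} if the action sets are compact, and $G,L,M,G_h$ and the Lipschitz constant of $\nabla h$ are at most an absolute constant.

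\begin{theorem}\label{thm:lower}
There are normalised two-player instances with the following properties.
\begin{enumerate}
\item For every $T$ and every non-increasing sequence of step sizes, there is an instance with tame action sets in which all four gaps are at least $T^{-1/2}/30$. There is also an instance with action sets of dimension at most five in which $\Stat_T\ge T^{-1/3}/30$.
\item There are a single game, a single test function and a sequence of constant step sizes $\eta\to0$ for which, from suitable initial points, $\Stat_T=\Omega(\sqrt\eta)$ for all $T$.
\item For every small enough constant step size $\eta$, there is an instance on polytopes in $\R^3$ with $O(1/\eta)$ faces in which $\Stat_T,\cStat_T,\cLoc_T\ge\sqrt\eta/20$ for all $T$. There is also an instance on polytopes with $O(\log(1/\eta))$ facets in which $\Stat_T\ge\sqrt\eta/20$ for all $T$.
\end{enumerate}
\end{theorem}

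The optimal rates for the time-average play are thus $\Theta(T^{-1/2})$ for local CCE and $\Theta(T^{-1/3})$ for stationary CCE. By the second part, a bound $\Stat_T\le C(\eta+1/(\eta T))$ can fail even if $C$ depends on the game. By the third, the worst-case $C$ over polytopes with $m$ facets is $2^{\Omega(m)}$, which matches the $2^{O(m)}$ given by \eqref{eq:main-stat} and $K_i\le2^m$. The third part also shows that ``dimension at most two'' cannot be relaxed in the definition of tameness.

\subsection{Technical summary \& overview}

The analysis in \cite{Ahu} bounds how often the play can hit a face. We instead compare three velocities: the step $v$ actually taken, and the projections $p$ and $q$ of the same gradient onto the tangent cones before and after the step. For local CCE, it is enough to charge the regret at $x^t$ to the step that \emph{arrived} at $x^t$, since both projection errors then have the favourable sign. For stationary CCE, the squared differences between the three velocities are at most $\|p\|^2-\|q\|^2$. This telescopes and gives the rate $T^{-1/3}$.

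To do better on tame sets, we construct a potential which pays for $v-q$ to first order and is Lipschitz in the gradient. On an acute polyhedron it is a maximum over chains of binding constraints. The increments along a chain lie in mutually orthogonal subspaces, which is why the dimension disappears. On a general polyhedron we split the sequence of visited faces into cycles, and show that the loss around a cycle is linear in the variation of the gradient.

The lower bounds add to the action set a slightly tilted constraint through each iterate. This leaves the play unchanged, but shifts each projected gradient by about $\sqrt\eta$ in a common direction. The table summarises the rates for the time-average play.

\begin{center}
\begin{tabular}{llll}
\hline\hline
\textbf{Action sets}&\textbf{Both gaps in \cite{Ahu}}&$\Loc_T$&$\Stat_T$\\
\hline
Smooth boundary&$T^{-1/2}$, curvature-dependent&$T^{-1/2}$&$T^{-1/2}$\\
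Acute polyhedra&$T^{-1/2}$, exponential constant&$T^{-1/2}$&$T^{-1/2}$\\
Planar convex sets&not covered&$T^{-1/2}$&$T^{-1/2}$\\
Polyhedra&open&$T^{-1/2}$&$\sum_iK_i^{3/2}\,T^{-1/2}$\\
Closed convex sets&not covered&$T^{-1/2}$&$T^{-1/3}$\\
\hline\hline
\end{tabular}
\end{center}

\subsection{Related work}

Local deviations in non-concave games were studied by Cai et al.\ \cite{CDL24}, and the gradient field formulation is due to \cite{Ahu}. Later work concerns deviations which stay in the action set, or are at least tangent to it. For these, regret bounds of order $\sqrt T$ hold even against an adversary. See the semicoarse equilibria of \cite{AB}, and for general convex sets the proximal regret of \cite{CDL25}, Theorem B.1 of \cite{Ahu}, and the exact-form regret of \cite{SFJ}. An application to auctions is given in \cite{AZL}. Like these papers, we use that the projection residual is normal at the new iterate. Their results do not bound the stationary gap, nor the local gap of a function whose gradient is not tangent. For those quantities, \cite[Theorem 1.1]{Ahu} is the best earlier result we know of. They need not vanish against an adversary \cite[Example 1]{Ahu}, so some dependence on the variation of the gradients is necessary.

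Several of our tools come from elsewhere. The comparison $\|q\|\le\|v\|\le\|p\|$ is familiar in optimisation \cite{CM,CZ}. Telescoping the decay of the speed is an idea from the error analysis of implicit Euler schemes \cite{Rul,NSV}. The monotonicity of multipliers in Lemma \ref{lem:multipliers} is a classical property of complementarity problems with $M$-matrices \cite{CPS}. That a projected step on an acute polyhedron follows the continuous dynamics is shown in \cite[Section 4.2]{Ahu}, after \cite{MGP} for the cube and the simplex. The same polyhedra are distinguished in the theory of hysteresis \cite{KR}. We include the short proofs of the facts we need from these sources.

\section{Convex Analytic Basics \& Classes of Action Sets}

For a closed convex set $Y$ and $x\in Y$, the tangent cone $\TC(x)$ is the closed cone generated by $Y-x$, and the normal cone $\NC(x)$ is its polar. A point $y\in Y$ equals $\Pi_Y[z]$ if and only if $z-y\in\NC(y)$. Projections satisfy $\|\Pi_Yz-\Pi_Yz'\|^2\le\ip{z-z'}{\Pi_Yz-\Pi_Yz'}$, and in particular are $1$-Lipschitz. By Moreau's decomposition, $g=\Pi_{\TC(x)}g+\Pi_{\NC(x)}g$ with orthogonal summands. On a product of sets, all of these projections act player by player.

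\begin{definition}\label{def:tame}
A closed convex set is \textbf{tame} if, viewed as a subset of its affine hull,
\begin{enumerate}
\item it has a \textbf{smooth boundary}, meaning that every normal cone is $\{0\}$ or a ray; or
\item it has dimension at most two; or
\item it is an \textbf{acute polyhedron}, given by finitely many inequalities $\ip{a_j}x\le b_j$ with $a_j\neq0$ and $\ip{a_j}{a_k}\le0$ for $j\ne k$.
\end{enumerate}
\end{definition}

The first case requires no bound on the curvature. The third includes boxes and probability simplices. Throughout, we abbreviate
$$v^t=\frac{x^{t+1}-x^t}{\eta_t},\quad p^t=\Pi_{\TC(x^t)}g^t,\quad q^t=\Pi_{\TC(x^{t+1})}g^t,\quad w^t=\nabla h(x^t),\quad\Delta_t=\|g^t-g^{t-1}\|.$$
Thus $\|v^t\|\le G$, $\|p^t-q^{t-1}\|\le\Delta_t$, and $G+\sum_{t=1}^{T-1}\Delta_t\le V$. The following estimate is standard.

\begin{lemma}\label{lem:telescope}
We have
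$$\Big|\sum_{t=0}^{T-1}\frac{h(x^{t+1})-h(x^t)}{\eta_t}\Big|\le\frac M{\eta_{T-1}},\qquad\Big|\sum_{t=1}^{T-1}\ip{w^t}{v^{t-1}}\Big|\le\frac M{\eta_{T-1}}+GW.$$
\end{lemma}

\begin{proof}
Shift $h$ so that $0\le h\le M$. In the first sum, $h(x^T)$ has coefficient $1/\eta_{T-1}$ and every other $h(x^t)$ has a non-positive coefficient. The same applies to $M-h$, which proves the first bound. By the mean value theorem, $\ip{w^t}{v^{t-1}}$ differs from $(h(x^t)-h(x^{t-1}))/\eta_{t-1}$ by at most $G\omega_h(G\eta_{t-1})$. The second bound follows from the first with horizon $T-1$.
\end{proof}

\section{First-Order Coarse Equilibria on Arbitrary Convex Sets}

\subsection{A single step \& the local guarantee}

Let $Y$ be closed and convex, $x\in Y$, $\eta>0$, and let $g$ be any vector. When discussing a single step we write
\begin{equation}\label{eq:step}
x^+=\Pi_Y[x+\eta g],\qquad v=\frac{x^+-x}\eta,\qquad p=\Pi_{\TC(x)}g,\qquad q=\Pi_{\TC(x^+)}g.
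\end{equation}

\begin{lemma}\label{lem:step}
We have $\ip gv\ge\|v\|^2$ and
\begin{equation}\label{eq:pyth}
\|p-v\|^2\le\|p\|^2-\|v\|^2,\qquad\|v-q\|^2\le\|v\|^2-\|q\|^2.
\end{equation}
Moreover, $\ip{\Pi_{\TC(x^+)}w}g\le\ip wv$ for every vector $w$.
\end{lemma}

\begin{proof}
We use the inclusions $g-v\in\NC(x^+)$, $-v\in\TC(x^+)$ and $v\in\TC(x)$. The first two give $\ip{g-v}v\ge0$. As $g-p\in\NC(x)$, we get $\ip pv\ge\ip gv\ge\|v\|^2$. As $q\in\TC(x^+)$, we get $\ip vq\ge\ip gq=\|q\|^2$. Expanding the squares proves \eqref{eq:pyth}. Finally,
\[\ip{\Pi_{\TC(x^+)}w}g\le\ip{\Pi_{\TC(x^+)}w}v=\ip wv+\ip{\Pi_{\NC(x^+)}w}{-v}\le\ip wv.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:local}
The bound \eqref{eq:main-loc} holds.
\end{proposition}

\begin{proof}
The term $t=0$ of $T\cdot\Loc_T$ is at most $G_hG$. For $t\ge1$, Lemma \ref{lem:step} applied to the step from $x^{t-1}$ to $x^t$ gives
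$$\ip{\Pi_{\TC(x^t)}w^t}{g^t}\le\ip{\Pi_{\TC(x^t)}w^t}{g^{t-1}}+G_h\Delta_t\le\ip{w^t}{v^{t-1}}+G_h\Delta_t.$$
Sum over $t$ and use Lemma \ref{lem:telescope}.
\end{proof}

\subsection{Dissipation \& the continuous curve}

\begin{definition}
The \textbf{dissipation} of the step \eqref{eq:step} is $d=(\|p\|^2-\|q\|^2)^{1/2}$. We write $d_{it}$ for the dissipation of player $i$ in period $t$, and $\DD_B=\sum_{t=0}^{T-1}(\sum_{i\in B}d_{it}^2)^{1/2}$.
\end{definition}

By \eqref{eq:pyth}, $d$ is well defined, $\|v-q\|\le d$, and $\|p-q\|\le\sqrt2\,d$.

\begin{proposition}\label{prop:dissipation}
For every $B\subseteq\hatN$, $\DD_B\le\sqrt{2GVT}$.
\end{proposition}

\begin{proof}
We have
$$\sum_{t=0}^{T-1}\sum_{i\in\hatN}d_{it}^2\le\|p^0\|^2+\sum_{t=1}^{T-1}\big(\|p^t\|^2-\|q^{t-1}\|^2\big)\le G^2+2G\sum_{t=1}^{T-1}\Delta_t\le2GV.$$
Apply the Cauchy--Schwarz inequality.
\end{proof}

The dissipation also bounds the velocity error of the curve, which \cite{Ahu} controls through curvature or acuteness.

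\begin{proposition}\label{prop:curve}
We have $T\cdot\max\{\cLoc_T,\cStat_T\}\le M/\eta_{T-1}+G_h(V+\DD_{\hatN})$.
\end{proposition}

\begin{proof}
Consider one step in $X$. For $s\in[0,\eta]$, put $y(s)=\Pi_X[x+sg]$ and $p(s)=\Pi_{\TC(y(s))}g$. Lemma \ref{lem:step} with step size $s$ gives $\|p(s)\|\le\|p\|$. The map $y$ is Lipschitz, so it is differentiable almost everywhere. At such points $\|y'\|^2\le\ip g{y'}$, and both $y'$ and $-y'$ lie in $\TC(y)$, so $y'$ is orthogonal to $\NC(y)$. Hence $\ip{p(s)}{y'}=\ip g{y'}$ and
$$\|p(s)-y'\|^2=\|p(s)\|^2-2\ip g{y'}+\|y'\|^2\le\|p\|^2-\ip g{y'}.$$
The mean of the right side over $[0,\eta]$ is $\|p\|^2-\ip gv\le\|p\|^2-\|v\|^2\le d^2$. So the mean of $\|p(s)-y'\|$ is at most $d$.

Let $w=\nabla h(y(s))$. Then $|\ip w{p(s)}-\ip w{y'}|\le G_h\|p(s)-y'\|$. Since $y'$ is orthogonal to $\NC(y)$, also
$$\ip{\Pi_{\TC(y)}w}g\le\ip{\Pi_{\TC(y)}w}{p(s)}\le\ip w{y'}+G_h\|p(s)-y'\|.$$
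The mean of $\ip w{y'}$ is $(h(x^+)-h(x))/\eta$. In period $t$, replacing $g^t$ by $g(\tau)$ changes either integrand by at most $G_hLG\eta_t$. Sum over $t$ and use Lemma \ref{lem:telescope}.
\end{proof}

\section{Faster Stationary Guarantees for Tame \& Polyhedral Sets}

\subsection{Binding potentials}

The difference $v-q$ is non-zero only when a constraint starts to bind during the step. We pay for it with a potential which is stable under changes of the gradient.

\begin{definition}
A \textbf{binding potential} for $Y$ is a real function $\Psi(x,g,w)$ of $x\in Y$ and two vectors $g,w$ such that:
\begin{enumerate}
\item[(P1)] $|\Psi(x,g,w)|\le\|g\|\|w\|$;
\item[(P2)] $\Psi$ is $2\|w\|$-Lipschitz in $g$ and $\|g\|$-Lipschitz in $w$;
\item[(P3)] every step \eqref{eq:step} satisfies $|\ip w{v-q}|\le\Psi(x^+,g,w)-\Psi(x,g,w)$.
\end{enumerate}
\end{definition}

No continuity in $x$ is required.

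\begin{proposition}\label{prop:reduction}
If $X_i$ has a binding potential $\Psi_i$ for each $i\in\hatN\setminus B$, then
$$T\cdot\Stat_T\le M/\eta_{T-1}+2GW+G_h(3V+\DD_B).$$
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $\Psi(x,g,w)=\sum_{i\in\hatN\setminus B}\Psi_i(x_i,g_i,w_i)$ satisfies (P1) and (P2). Put $\psi_t=\Psi(x^t,g^t,w^t)$. For $t\ge1$,
\begin{align*}
\sum_{i\in\hatN\setminus B}|\ip{w_i^t}{v_i^{t-1}-q_i^{t-1}}|&\le\Psi(x^t,g^{t-1},w^t)-\Psi(x^{t-1},g^{t-1},w^t)\\
&\le\psi_t-\psi_{t-1}+2G_h\Delta_t+G\omega_h(G\eta_{t-1}).
\end{align*}
We have $\psi_{T-1}-\psi_0\le2G_hG$. Using $\|v-q\|\le d$ for the players in $B$, we obtain
$$\sum_{t=1}^{T-1}|\ip{w^t}{v^{t-1}-q^{t-1}}|\le2G_hV+GW+G_h\DD_B.$$
Also $|\ip{w^0}{p^0}|+\sum_{t=1}^{T-1}|\ip{w^t}{p^t-q^{t-1}}|\le G_hV$. Add these two bounds to the second bound of Lemma \ref{lem:telescope}.
\end{proof}

When constructing a potential we may assume that $Y$ has non-empty interior. Indeed, let $P$ be the orthogonal projection onto the linear space parallel to the affine hull of $Y$. The step \eqref{eq:step} depends on $g$ only through $Pg$, and $P(v-q)=v-q$. So a potential $\Psi$ in the affine hull gives a potential $\Psi(x,Pg,Pw)$ in the ambient space.

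\subsection{Smooth boundaries \& planar action sets}

\begin{proposition}\label{prop:smooth}
If $Y$ has a smooth boundary or dimension at most two, then it has a binding potential.
\end{proposition}

\begin{proof}
Take $\Psi(x,g,w)=\|w\|\,(\|\Pi_{\NC(x)}g\|-\|\Pi_{\TC(x)}g\|)$. Properties (P1) and (P2) are immediate. Put $f(u)=\|g-u\|-\|u\|$, so that the right side of (P3) is $\|w\|(f(q)-f(p))$. Since $v\in\TC(x)$ and $\|v\|\le\|p\|$, we have $f(p)\le f(v)$. It therefore suffices to show
\begin{equation}\label{eq:planar}
\|v-q\|\le f(q)-f(v).
\end{equation}
The vectors $n=g-v$ and $n'=g-q$ lie in $\NC(x^+)$. Since $\ip nq\le0\le\ip nv$, we have $\ip n{n'}\ge\ip ng\ge\|n\|^2$. If $n$ and $n'$ lie on a common ray, then $\|v-q\|=\|n'\|-\|n\|$, and \eqref{eq:planar} follows from $\|q\|\le\|v\|$. This covers smooth boundaries.

Otherwise we are in the plane, and $n,n'\ne0$. Let $\hat n$ be the projection of $g$ onto the ray through $n$, and let $\hat v=g-\hat n$. Then $\|\hat n\|\ge\|n\|$ and $\|\hat v\|\le\|v\|$, so $\|v-\hat v\|\le f(\hat v)-f(v)$. Now $\hat n$ and $n'=\Pi_{\NC(x^+)}g$ are the projections of $g$ onto two rays of $\NC(x^+)$, whose angles $\beta,\beta'$ with $g$ satisfy $0\le\beta'\le\beta<\pi/2$. The rays do not lie strictly on opposite sides of $g$, for then $g\in\NC(x^+)$ and $\beta'=0$. Hence
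$$\|\hat v-q\|=\|g\|\sin(\beta-\beta')\le\|g\|\int_{\beta'}^\beta(\sin s+\cos s)\,ds=f(q)-f(\hat v).$$
The triangle inequality gives \eqref{eq:planar}.
\end{proof}

\subsection{Acute polyhedra}

Let $Y=\{x\mid\ip{a_j}x\le b_j\ \forall j\}$ be acute with non-empty interior, and let $I(x)$ be the set of constraints that bind at $x$. The normals $(a_j)_{j\in I(x)}$ are linearly independent. To see this, suppose $\sum c_ja_j=0$, and split $c$ into its positive and negative parts. By acuteness, $u=\sum c_j^+a_j=\sum c_j^-a_j$ has $\|u\|^2\le0$. Pairing $u$ with $y-x$ for an interior point $y$ gives $c=0$.

For $A\subseteq I(x)$, let $p_A$ be the projection of $g$ onto the cone $\{u\mid\ip{a_j}u\le0\ \forall j\in A\}$. It is characterised by the existence of multipliers $\lambda^A\ge0$ with
\begin{equation}\label{eq:kkt}
p_A=g-\sum_{j\in A}\lambda_j^Aa_j,\qquad\ip{a_j}{p_A}\le0,\qquad\lambda_j^A\ip{a_j}{p_A}=0\qquad(j\in A).
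\end{equation}
The multipliers are unique. We extend them by zero outside $A$ and denote their support by $S_A$. Then $p_A$ is the orthogonal projection of $g$ onto $\{a_j\mid j\in S_A\}^\perp$. Also, any $C$ with $S_A\subseteq C\subseteq A$ has $p_C=p_A$ and $S_C=S_A$.

\begin{lemma}\label{lem:multipliers}
If $A\subseteq A'\subseteq I(x)$, then $S_A\subseteq S_{A'}$. Consequently $p_{A\cap S_{A'}}=p_A$.
\end{lemma}

\begin{proof}
Let $c=\lambda^A-\lambda^{A'}$ and $u=\sum c_j^+a_j$. By acuteness,
$$\|u\|^2\le\Big\langle u,\sum_kc_ka_k\Big\rangle=\sum_jc_j^+\ip{a_j}{p_{A'}-p_A}.$$
If $c_j>0$ then $j\in S_A$, so $\ip{a_j}{p_A}=0\ge\ip{a_j}{p_{A'}}$. Thus $u=0$, and linear independence gives $\lambda^A\le\lambda^{A'}$.
\end{proof}

\begin{lemma}\label{lem:flow}
For every step \eqref{eq:step}, there are sets $S_{I(x)}=C_0\subseteq C_1\subseteq\dots\subseteq C_\ell\subseteq I(x^+)$ such that $v$ is a convex combination of $p_{C_0},\dots,p_{C_\ell}$.
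\end{lemma}

\begin{proof}
Start at $y_0=x$. At $y_r$, put $C_r=S_{I(y_r)}$ and move with velocity $p_{C_r}=\Pi_{\TC(y_r)}g$. Continue for the longest time $s_r$ such that the point stays in $Y$ and $s_0+\dots+s_r\le\eta$, and call the endpoint $y_{r+1}$. The constraints in $C_r$ keep binding, so $C_r\subseteq I(y_{r+1})$, and Lemma \ref{lem:multipliers} gives $C_r\subseteq C_{r+1}$. If time remains, then $p_{C_r}\notin\TC(y_{r+1})$, so $C_{r+1}\ne C_r$. The time is therefore used up at some $y_{\ell+1}$. There,
$$x+\eta g-y_{\ell+1}=\sum_{r=0}^\ell s_r(g-p_{C_r})$$
is a non-negative combination of $(a_j)_{j\in C_\ell}$, and so lies in $\NC(y_{\ell+1})$. Hence $y_{\ell+1}=x^+$ and $v=\sum_r(s_r/\eta)p_{C_r}$.
\end{proof}

The potential records the largest loss that could have been incurred in reaching the current face.

\begin{theorem}\label{thm:acute}
An acute polyhedron has the binding potential
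$$\Psi(x,g,w)=\max_{\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_k=I(x)}\ \sum_{r=1}^k|\ip w{p_{A_{r-1}}-p_{A_r}}|,$$
where the maximum is over chains of any length.
\end{theorem}

\begin{proof}
Repeated sets contribute nothing, so the maximum is in effect over finitely many chains. It suffices to check (P1) and (P2) for one chain. By Lemma \ref{lem:multipliers}, the supports $S_{A_r}$ increase with $r$, so the $p_{A_r}$ are the projections of $g$ onto a decreasing sequence of subspaces. Hence $p_{A_{r-1}}-p_{A_r}=Q_rg$, where the $Q_r$ project onto mutually orthogonal subspaces and depend on $g$ only through the supports. For all vectors $g',w'$,
\begin{equation}\label{eq:bessel}
\sum_r|\ip{w'}{Q_rg'}|\le\sum_r\|Q_rw'\|\|Q_rg'\|\le\|w'\|\|g'\|.
\end{equation}
This proves (P1) and the Lipschitz bound in $w$.

Partition the vectors $g$ into finitely many regions according to the supports $(S_{A_r})_r$. By \eqref{eq:kkt} each region is convex, and by \eqref{eq:bessel} the sum for our chain is $\|w\|$-Lipschitz on each region. The sum is continuous in $g$, and the regions cut any segment into finitely many intervals. So it is $\|w\|$-Lipschitz everywhere, which proves (P2).

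For (P3), take a chain attaining $\Psi(x,g,w)$, and the sets $C_r$ of Lemma \ref{lem:flow}. Intersect every member of the chain with $C_0=S_{I(x)}$. By Lemma \ref{lem:multipliers} its value is unchanged, and it now ends at $C_0$. Append $C_1,\dots,C_\ell$ and $C_{\ell+1}=I(x^+)$. The result is a chain for $x^+$, and $p_{C_{\ell+1}}=q$. Therefore
\[\Psi(x^+,g,w)-\Psi(x,g,w)\ge\sum_{r=0}^\ell|\ip w{p_{C_r}-p_{C_{r+1}}}|\ge\max_{r\le\ell}|\ip w{p_{C_r}-q}|\ge|\ip w{v-q}|.\qedhere\]
\end{proof}

\subsection{General polyhedra}

Without acuteness, Lemma \ref{lem:multipliers} fails. We use only that there are finitely many tangent cones.

\begin{theorem}\label{thm:polyhedra}
If $X_i$ is a polyhedron with $K$ non-empty faces, then $\DD_{\{i\}}\le4K^{3/2}V$.
\end{theorem}

\begin{proof}
We work in the coordinates of player $i$ and drop the index. Let $F_t$ be the face whose relative interior contains $x^t$. The tangent and normal cones are constant on the relative interior of a face $F$; call them $\TC_F$ and $\NC_F$. The function $\rho_F(g)=\|\Pi_{\TC_F}g\|^2=\operatorname{dist}(g,\NC_F)^2$ is convex, with $2$-Lipschitz gradient $2\Pi_{\TC_F}g$. So for all $g,\gamma$,
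$$0\le\rho_F(\gamma)-\rho_F(g)-2\ip{\Pi_{\TC_F}g}{\gamma-g}\le\|\gamma-g\|^2.$$
We have $d_t^2=\rho_{F_t}(g^t)-\rho_{F_{t+1}}(g^t)$ and $\|p^t-q^t\|\le\sqrt2\,d_t$. Writing $\epsilon_t=\|\gamma-g^t\|$, we get
\begin{equation}\label{eq:edge}
\rho_{F_t}(\gamma)-\rho_{F_{t+1}}(\gamma)\ge d_t^2-2\sqrt2\,d_t\epsilon_t-\epsilon_t^2\ge\tfrac12d_t^2-5\epsilon_t^2.
\end{equation}
Regard period $t$ as an edge from $F_t$ to $F_{t+1}$. Suppose that a set $c$ of at most $K$ periods, not necessarily consecutive, forms a directed cycle. The left sides of \eqref{eq:edge} sum to zero over $c$, so for every $\gamma$,
\begin{equation}\label{eq:cycle}
\sum_{t\in c}d_t\le\Big(K\sum_{t\in c}d_t^2\Big)^{1/2}\le\sqrt{10K}\sum_{t\in c}\|\gamma-g^t\|.
\end{equation}

Now erase loops in chronological order. That is, maintain a path from $F_0$ to the current face, append the edges $t=0,\dots,T-1$ in turn, and whenever a face is repeated remove the cycle just formed. Each removed cycle has at most $K$ edges, and between periods the path has at most $K-1$.

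For a cycle completed in period $e$, apply \eqref{eq:cycle} with $\gamma=g^e$, and bound $\|g^e-g^t\|\le\sum_{t<r\le e}\Delta_r$. An edge $t$ contributes $\Delta_r$ only if it is still on the path when edge $r$ is about to be appended. So each $\Delta_r$ is counted fewer than $K$ times in total. The edges that are never removed number fewer than $K$, and each has $d_t\le G$. Altogether,
\[\sum_td_t\le\sqrt{10}\,K^{3/2}\sum_r\Delta_r+KG\le4K^{3/2}V.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any set $B$ of players, $\DD_B\le\sum_{i\in B}\DD_{\{i\}}$. Proposition \ref{prop:dissipation} and Theorem \ref{thm:polyhedra} thus give $\DD_B\le\Lambda_B$. Tame sets have binding potentials by Proposition \ref{prop:smooth} and Theorem \ref{thm:acute}. The three bounds now follow from Propositions \ref{prop:local}, \ref{prop:reduction} and \ref{prop:curve}.
\end{proof}

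\section{Tilted Constraints \& Lower Bounds}

Given a compact convex set $Y$ and a smooth vector field $\phi$, let two players have action set $Y$ and utilities
$$u_1(x)=\ip{x_1}{\phi(x_2)},\qquad u_2(x)=\ip{x_2}{\phi(x_1)}.$$
If they start at the same point, then their iterates and curves coincide, and each follows $x^{t+1}=\Pi_Y[x^t+\eta_t\phi(x^t)]$. We let $h$ depend on the first player's action only. An instance is then specified by $Y$, $\phi$, $x^0$ and $h:Y\to\R$, and the gaps are computed in $Y$ with $g=\phi$. Except in Proposition \ref{prop:lift}, $\phi$ is linear and the game is bilinear. We identify $\R^2$ with $\mathbb C$, and write $\mathbb B$ for the closed unit disc.

\subsection{Arbitrary step sizes}

Fix $T$ and the step sizes, and put $t_0=\lfloor T/10\rfloor$ and $t_1=T-1-t_0\ge t_0$. We first dispose of steps that are too long or too short.

\begin{lemma}\label{lem:easy}
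There is an instance on a disc with all four gaps at least $\min\{1,\eta_{t_0}\}/30$, and an instance on an interval with all four gaps at least $\min\{1,1/(T\eta_{t_1})\}/30$.
\end{lemma}

\begin{proof}
For the first, let $\kappa=\min\{1,\eta_{t_0}\}/2$, $Y=\mathbb B$, $\phi(z)=(\ii-\kappa)z$, $h(z)=-|z|^2/2$ and $z^0=1$. Both $\phi$ and $\nabla h$ are tangent everywhere, so all four gaps are averages of $\kappa|z|^2$. For $t\le t_0$ we have $|1+\eta_t(\ii-\kappa)|^2\ge1-2\kappa\eta_t+\eta_t^2\ge1$, so $|z^t|=1$. Along the curve in these periods, $|z|^2\ge\min_s|1+s(\ii-\kappa)|^2=1/(1+\kappa^2)\ge4/5$. These periods make up at least a tenth of the time.

For the second, let $\kappa=\min\{1,1/(T\eta_{t_1})\}$, $Y=[0,1]$, $\phi(x)=\kappa x$, $h(x)=x$ and $x^0=\frac13\prod_{t<t_1}(1+\kappa\eta_t)^{-1}$. The play increases, with $x^{t_1}=1/3$ and $x^T\le e/3<1$. All four gaps are averages of $\kappa x$, which is at least $\kappa/3$ for at least a tenth of the time.
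\end{proof}

The main construction takes place in $Y_0=\mathbb B\times\mathbb B\times[-1,1]$, with coordinates $(z,z',y)$. For a parameter $\kappa\in[0,1]$, let
$$\phi(z,z',y)=((1+\ii)z,\ (1+\ii\kappa)z',\ 0),\qquad h(z,z',y)=y.$$
Gradient ascent in $Y_0$ preserves the torus $\mathbb T=\{|z|=|z'|=1,\ y=0\}$. In period $t$ it rotates $z$ and $z'$ by the angles
$$\theta_t=\arctan\frac{\eta_t}{1+\eta_t},\qquad\theta'_t=\arctan\frac{\kappa\eta_t}{1+\eta_t}.$$
If a closed convex subset of $Y_0$ contains the iterates, then gradient ascent in that subset produces the same iterates.

\begin{lemma}\label{lem:cuts}
Let $S\subseteq\mathbb T$, and suppose that $r_x=\min\{1,\operatorname{dist}(x,S\setminus\{x\})\}$ is positive for each $x\in S$. There is a compact convex set $Y$ with $S\subseteq Y\subseteq Y_0$ whose tangent cones satisfy
$$\ip{\nabla h}{\Pi_{\TC(x)}\phi(x)}\le-\tfrac25\sqrt{r_x}\qquad\text{for all }x\in S.$$
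\end{lemma}

\begin{proof}
For $x=(z,z',0)\in S$, put
$$\alpha_x=r_x/4,\qquad\delta_x=\sqrt{\alpha_x(1-\alpha_x)}\ge\tfrac25\sqrt{r_x},\qquad\nu_x=((1+\ii\alpha_x)z,\ z',\ \delta_x).$$
Let $Y=\{\xi\in Y_0\mid\ip{\nu_x}{\xi-x}\le0\ \forall x\in S\}$. Suppose that $x'\in S$ lies at distance $r>0$ from $x$. Since $\|x'\|=\|x\|$ and $r\ge4\alpha_x$,
$$\ip{\nu_x}{x'-x}\le-r^2/2+\alpha_xr\le-r^2/4\le-r_{x'}^2/4.$$
So $S\subseteq Y$. As the $\nu_x$ are uniformly bounded, near each point of $S$ only its own added constraint matters. The origin satisfies every constraint strictly, so $\NC(x)$ is generated by $(z,0,0)$, $(0,z',0)$ and $\nu_x$. The vector
$$\phi(x)-\nu_x=(\ii(1-\alpha_x)z,\ \ii\kappa z',\ -\delta_x)$$
is orthogonal to all three generators, the last because $\delta_x^2=\alpha_x(1-\alpha_x)$. By Moreau's decomposition it equals $\Pi_{\TC(x)}\phi(x)$.
\end{proof}

It remains to keep the iterates apart from one another, which is the purpose of the slowly turning coordinate $z'$.

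\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
Since $\eta_{t_1}\le\eta_{t_0}$, one of $\eta_{t_0}$ and $1/(T\eta_{t_1})$ is at least $T^{-1/2}$. Lemma \ref{lem:easy} gives the first claim. It also gives the second, unless $T^{-2/3}\le\eta_t\le T^{-1/3}$ for all $t$ in $J=\{t_0,\dots,t_1\}$.

In that case take $\kappa=T^{-2/3}$ and $x^0=(1,1,0)$. For $t\in J$ we have $\theta_t\ge\kappa/4$ and, by concavity of $\arctan$, $\theta'_t\ge\kappa\theta_t$. Also $\sum_{t\in J}\theta'_t\le\kappa T\cdot T^{-1/3}=1$. Let $s<t$ lie in $J$, and put $\Theta=\theta_s+\dots+\theta_{t-1}$. If $\Theta\le\pi$, then $|z^t-z^s|\ge2\Theta/\pi\ge\kappa/7$. If $\Theta>\pi$, then $z'$ has turned through an angle in $[\kappa\pi,1]$, so it has moved by at least $2\kappa$. Thus the points $(x^t)_{t\in J}$ are at mutual distance at least $\kappa/7$.

Apply Lemma \ref{lem:cuts} to $S=\{x^0,\dots,x^{T-1}\}$. Each of the $2t_0$ iterates with index outside $J$ is closer than $\kappa/14$ to at most one iterate with index in $J$. So $r_{x^t}\ge\kappa/14$ for at least $T-4t_0\ge3T/5$ periods. All terms of the stationary gap have the same sign, and therefore
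\[\Stat_T\ge\tfrac35\cdot\tfrac25\sqrt{\kappa/14}\ge T^{-1/3}/30.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
Take $\kappa=0$. For $n=2^4,2^5,\dots$, define a constant step size $\eta=\Theta(1/n)$ by $\eta/(1+\eta)=\tan(2\pi/n)$. With this step size, the play from $(1,e^{\ii/n},0)$ cycles through $S_n=\{(e^{2\pi\ii t/n},e^{\ii/n},0)\mid0\le t<n\}$. In $S=\bigcup_nS_n$, each $x\in S_n$ has $r_x\ge1/(\pi n)$. Lemma \ref{lem:cuts} gives one set $Y$ which serves for all $n$.
\end{proof}

\subsection{Polytopes \& the continuous curve}

For a constant step size the play can be made periodic, and three dimensions suffice.

\begin{proposition}\label{prop:polytope}
For every small enough constant step size $\eta$, there is an instance on a polytope in $\R^3$ with $O(1/\eta)$ faces such that, uniformly in $T$,
$$\Stat_T=\sqrt\eta/4+O(\eta),\qquad\cStat_T,\ \cLoc_T\ge\sqrt\eta/16-O(\eta).$$
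\end{proposition}

\begin{proof}
Let $n=\lceil2\pi/\eta\rceil$, $\theta=2\pi/n=\eta+O(\eta^2)$, $\alpha=\tan(\theta/4)$ and $\delta=\sqrt\eta/4$. In coordinates $x=(z,y)\in\mathbb C\times\R$, define
$$a_k=(e^{\ii k\theta},0),\qquad\nu_k=((1+\ii\alpha)e^{\ii k\theta},\delta),\qquad Y=\{x\mid|y|\le1,\ \ip{a_k}x\le1,\ \ip{\nu_k}x\le1\ \forall k\}.$$
This polytope has at most $2n+2$ facets, and hence $O(n)$ faces. For $z\ne0$, $\ip{a_k}x$ is largest when $k\theta$ is nearest to $\arg z$, and $\ip{\nu_k}x$ is largest when $k\theta+\theta/4$ is nearest to $\arg z$. In particular $a_t\in Y$, and the constraints binding there are those of $a_t$ and $\nu_t$. Put
$$A=\frac{(1+\eta)e^{\ii\theta}-1}\eta=1+\ii+O(\eta),\qquad\phi(z,y)=(Az,0),\qquad h(z,y)=\frac{|z|^2}2-y,\qquad x^0=a_0.$$
Since $a_t+\eta\phi(a_t)=(1+\eta)a_{t+1}$, the play is $x^t=a_t$. By rotational symmetry all periods contribute equally to the gaps, so we consider the first. We use $g=(A,0)$ in place of $g(\tau)$, at a cost of $O(\eta)$.

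Let $p=g-\mu\nu_0$ be the projection of $g$ onto $\nu_0^\perp$. Here
$$\mu=\frac{\operatorname{Re}A+\alpha\operatorname{Im}A}{1+\alpha^2+\delta^2}=\operatorname{Re}A+\frac{3\eta}{16}+O(\eta^2).$$
So $\ip{a_0}p<0$, whence $p=\Pi_{\TC(x^0)}g$. Moreover $p=(\ii+O(\eta),-\mu\delta)$. Throughout the period $\nabla h=(1+O(\eta),-1)$, and so $\ip{\nabla h}p=\delta+O(\eta)$. This proves the claim on $\Stat_T$.

For $0<s\le\eta/4$, the point $x^0+sp$ has $\operatorname{Re}z<1$ and $0<\arg z<\theta/2$. It therefore lies in $Y$, with only the constraint of $\nu_0$ binding, and it equals $\Pi_Y[x^0+sg]$. Both $g$ and $\nabla h$ have positive inner product with $\nu_0$, so their tangent cone projections are their projections onto $\nu_0^\perp$. Thus, during the first quarter of the period, both integrands equal $\ip{\nabla h}p=\delta+O(\eta)$.

For the rest of the period the curve stays within $O(\eta)$ of $x^0$. Every non-zero normal vector along it is therefore a positive multiple of some $\nu=(1+O(\eta),\beta)$ with $0\le\beta\le\delta$. A non-zero projection onto a cone is also the projection onto the line it spans. So each integrand equals either $\ip{\nabla h}g=1+O(\eta)$ or, for some such $\nu$,
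$$\ip{\nabla h}g-\frac{\ip{\nabla h}\nu\ip g\nu}{\|\nu\|^2}=1-\frac{1-\beta}{1+\beta^2}+O(\eta)\ge-O(\eta).$$
Both gaps of the curve are thus at least $\delta/4-O(\eta)$.
\end{proof}

Together with Lemma \ref{lem:easy}, this shows that no constant step size improves the rate $T^{-1/3}$ for either gap of the curve. For local CCE on general sets, then, the actual play is better than its interpolation.

Finally, we reduce the number of facets. We use the theorem that every regular $n$-gon is the linear image of a polytope with $O(\log n)$ facets \cite{BN,FRT}.

\begin{proposition}\label{prop:lift}
For every small enough constant step size $\eta$, there is a normalised instance on a polytope with $O(\log(1/\eta))$ facets such that $\Stat_T\ge\sqrt\eta/5$ for all $T$.
\end{proposition}

\begin{proof}
The polytope of Proposition \ref{prop:polytope} has the form $Y=\{(z,y)\mid|y|\le1,\ z\in P,\ z\in(1-\delta y)P'\}$ for regular $n$-gons $P,P'$. Write $P=\pi(R)$ and $P'=\pi'(R')$, with $\pi,\pi'$ linear and $R,R'$ polytopes with $O(\log n)$ facets. Then
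$$Q=\{(z,y,\xi,\xi')\mid|y|\le1,\ \xi\in R,\ \xi'\in(1-\delta y)R',\ z=\pi\xi=\pi'\xi'\}$$
is a polytope with $O(\log n)$ facets which projects onto $Y$. Write its points as $(x,\zeta)$. Choose $n$-periodic lifts $(x^t,\zeta^t)\in Q$ of the iterates, and a polynomial map $\chi$ with $\chi(x^t)=(\zeta^{t+1}-\zeta^t)/\eta$ at these $n$ distinct points. For $\sigma>0$, use
$$Q_\sigma=\{(x,\sigma\zeta)\mid(x,\zeta)\in Q\},\qquad\phi_\sigma(x,\cdot)=(\phi(x),\sigma\chi(x)),$$
and the same function $h$ of $x$. This instance is normalised when $\sigma$ is small.

From $(x^t,\sigma\zeta^t)$, the unprojected step reaches $(x^t+\eta\phi(x^t),\sigma\zeta^{t+1})$. The nearest point whose first component lies in $Y$ is $(x^{t+1},\sigma\zeta^{t+1})$, and this belongs to $Q_\sigma$. So these points are the iterates in $Q_\sigma$.

Let $p^t$ be the projected gradient at $x^t$ in $Y$, and let $p^t_\sigma$ be the first component of the projected gradient in $Q_\sigma$. The vector $p^t_\sigma$ is tangent to $Y$ at $x^t$. For some $s>0$ we have $x^t+sp^t\in Y$, and lifting this point shows that $(p^t,\sigma b)$ is tangent to $Q_\sigma$ for some $b$ independent of $\sigma$. Hence
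$$\|\phi(x^t)-p^t_\sigma\|\le\|\phi(x^t)-p^t\|+O(\sigma).$$
By uniqueness of the nearest point, $p^t_\sigma\to p^t$ as $\sigma\to0$. There are only $n$ iterates, so for small $\sigma$ every term of the stationary gap exceeds $\sqrt\eta/5$.
\end{proof}

Propositions \ref{prop:polytope} and \ref{prop:lift} prove Theorem \ref{thm:lower}(3).

\section{Further Directions}

The worst-case exponents for the time-average play of projected gradient ascent are now known on arbitrary convex sets. Two questions remain.

\subsubsection*{Dependence on the number of faces}

For polyhedra with $K$ faces, we have shown that the best constant $C$ in $\Stat_T\le C(\eta+1/(\eta T))$, over normalised instances and $\eta\le1$, lies between the orders $K^{1/2}$ and $K^{3/2}$.
\begin{center}
\emph{What is the correct power of $K$?}
\end{center}

\subsubsection*{Other algorithms}

Our lower bounds apply to projected gradient ascent only, and the $T^{-1/3}$ bound for the curve assumes a constant step size. The instances use constraints which do not affect the iterates, and another algorithm might detect them.
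\begin{center}
\emph{Can an $\epsilon$-stationary CCE be computed on arbitrary convex sets with $O(\epsilon^{-2})$\\ gradient evaluations and projections, independently of the dimension?}
\end{center}

\end{document}
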